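\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\Mod}{\mathsf{M}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CSpin}{\mathrm{CSpin}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
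\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\isog}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Isogenies between K3 Surfaces over Fields and Regular Schemes of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a quasi-polarized family of K3 surfaces over a regular scheme of characteristic $p>0$ with local $p$-bases, for instance over an arbitrary field. We determine which pairs of an \'etale and a crystalline lattice in its rational cohomology come from an isogenous family over the same base. Every even self-dual pair of K3 type does so \'etale locally, and the only global obstruction is the choice of a Weyl chamber. There is no restriction on $p$ or on the degree.
\end{abstract}

\section{Introduction}

If $X$ is a complex projective K3 surface, every even unimodular lattice in $H^2(X,\Q)$ is the integral cohomology of a K3 surface related to $X$ by an algebraic correspondence. This follows from the surjectivity of the period map and a theorem of Buskin \cite{Buskin}, which was reproved by Huybrechts \cite{Huy}. Yang \cite[Thm~1.4]{Yang} obtained an analogue over $\bar\F_p$ for quasi-polarized surfaces of degree $2d$, provided that $p>18d+4$. We treat the same problem in every positive characteristic, over every field, and in families.

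Throughout, $S$ is a regular noetherian $\F_p$-scheme which Zariski locally admits a $p$-basis. This includes the spectrum of any field of characteristic $p$, any smooth variety over such a field, and any regular noetherian $\F_p$-scheme with finite Frobenius. A \emph{K3 surface over $S$} is a smooth proper algebraic space $\pi:X\to S$ whose fibers are K3 surfaces. We write $H^2(X)$ for the pair formed by the lisse sheaf $R^2\pi_*\hat\Z^p(1)$ and the F-crystal $H^2_\cris(X)$ on $S$.

\begin{definition}
An \emph{isogeny} $f:X\isog X'$ over $S$ is a class in $K_0(X\times_SX')_\Q$ whose Chern character induces an isometry $f^*:H^2(X')_\Q\to H^2(X)_\Q$. Isogenies which induce the same map are identified.
\end{definition}

Over a field one may use algebraic cycles instead of $K_0$, so this extends \cite[Def.~1.1]{Yang}. We call a quadratic lattice \emph{unimodular} if it is even and self-dual. A self-dual lattice $H$ in the rational crystalline cohomology of a K3 surface over a perfect field is a \emph{K3 crystal} \cite[Def.~3.1]{Ogus} if $p^2H\subset FH\subset H$ and $F$ has rank one modulo $p$.

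\begin{definition}
An \emph{integral structure} $\Lambda=(\Lambda^p,\Lambda_p)$ on $H^2(X)_\Q$ consists of a lisse $\hat\Z^p$-lattice $\Lambda^p\subset R^2\pi_*\A_f^p(1)$ and a crystal of vector bundles $\Lambda_p$ on $S$ with $\Lambda_p[1/p]=H^2_\cris(X)[1/p]$. We require that, at each geometric point, both are unimodular and $\Lambda_p$ is a K3 crystal.
\end{definition}

A \emph{quasi-polarization} $\xi$ will mean a rational multiple of a section of $\Pic_{X/S}$ which is big and nef on each fiber. For a geometric point $t$ of $S$, put
\[
\NS(\Lambda_t)=\{x\in\NS(X_t)_\Q: c_1(x)\in\Lambda_t\},\qquad
\Delta_t=\{\delta\in\NS(\Lambda_t):\delta^2=-2,\ \delta\cdot\xi=0\}.
\]
Then $\Delta_t$ is a finite, possibly empty, root system.

\begin{definition}
A \emph{positive system} for $(\Lambda,\xi)$ is a choice of a set of positive roots $\Delta_t^+\subset\Delta_t$ for each $t$ which is compatible with all specializations of geometric points, including Galois conjugation.
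\end{definition}

When $\Lambda=H^2(X)$, the effective roots form a positive system. Our main result says that this is the only constraint.

\begin{theorem}\label{main}
Let $p$ be any prime, let $(X,\xi)$ be a quasi-polarized K3 surface over $S$, and let $\Lambda$ be an integral structure on $H^2(X)_\Q$.
\begin{enumerate}[label=\upshape(\alph*)]
\item There exist a quasi-polarized K3 surface $(X',\xi')$ over $S$ and an isogeny $f:X\isog X'$ over $S$ with
\[ f^*\xi'=\xi,\qquad f^*H^2(X')=\Lambda \]
if and only if $(\Lambda,\xi)$ has a positive system. Every positive system is the set of effective roots of some such $X'$.
\item Such $(X',\xi')$ and $f$ always exist \'etale locally on $S$.
\end{enumerate}
\end{theorem}

Over a field, no quasi-polarization has to be specified.

\begin{corollary}\label{field}
Let $X$ be a K3 surface over any field $K$ of characteristic $p>0$, and let $\Lambda$ be an integral structure on $H^2(X)_\Q$. There exist a K3 surface $X'$ and an isogeny $f:X\isog X'$, both over $K$, with $f^*H^2(X')=\Lambda$ if and only if no class of square $-2$ in $\NS(\Lambda_{\bar K})$ is orthogonal to $\Pic(X)$.
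\end{corollary}

The condition holds whenever the Galois group acts trivially on $\NS(X_{\bar K})$, but it can fail over finite fields (Prop.~\ref{example}). For algebraically closed fields we obtain Conjectures~6.7 and~6.8 of \cite{Yang}, and their analogues for $p=2$. Yang's main theorem is a special case: extend his isometries of primitive cohomology by the identity on $\xi$.

The closest earlier work is that of Bragg and Yang \cite{BY}, who work over an algebraically closed field with $p\ge5$. They realize the integral structures whose part of slope $<1$ agrees with that of $X$ \cite[Thm~1.2]{BY}. They realize the remaining ones over $\bar\F_p$ under assumptions on $\Pic(X)$ \cite[Thm~1.4]{BY}. In related directions, Valloni \cite{Valloni} uses Kneser neighbors to study isogenous K3 surfaces and their fields of definition in characteristic zero, and Kreutz \cite{Kreutz} studies Rapoport--Zink uniformization for polarized K3 surfaces with supersingular reduction.

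Several of our tools come from earlier papers. The construction of isogenies by iterating moduli spaces of twisted sheaves is due to Huybrechts \cite{Huy} and was brought to characteristic $p$ in \cite{BY}. The comparison with isogenies of Kuga--Satake varieties follows \cite{Yang,BY}. Chambers enter period problems in \cite{BR,Ogus2}, and Weyl group obstructions over non-closed fields appear in the study of good reduction \cite{LM,CLL}.

\paragraph{Outline/Strategy of the Paper}
In Section~2 we join any two integral structures over an algebraically closed field by elementary steps. In Section~3 we realize each step, either by a Frobenius morphism or by the reduction of a moduli space of twisted sheaves.

Section~4 shows that the resulting surfaces are unique, and that they have potentially good reduction whenever $X$ has good reduction. The main difficulty is that a primitive line bundle may become divisible by $p$ on a special fiber, whereas the Kuga--Satake map is usually constructed only for primitive quasi-polarizations. We control it at the other points by showing that a change of polarization amounts to a prime-to-$p$ Hecke operator (Prop.~\ref{branch}).

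In Section~5 we descend the surface to the function field of $S$, using the connection on $\Lambda_p$ for inseparable extensions, and then extend it over $S$. Section~6 discusses the hypotheses.

\paragraph{Notations and Conventions}
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $p$. We put $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. On second crystalline cohomology we put $\Phi=F/p$. We write $Q(x)=x^2/2$.
\item If a ring $B$ has a $p$-basis, a crystal on $B$ is a module with quasi-nilpotent integrable connection over a $p$-adic lift of $B$ \cite[\S1]{BM}. This lift maps faithfully flatly to $W(B^{\mathrm{perf}})$ modulo each power of $p$. Inclusions and equalities of lattices can therefore be checked over the perfection.
\item $K_0(-)$ refers to perfect complexes. For their crystalline Chern classes on algebraic spaces, see \cite[\S9.2]{BhL}.
\item $\Mod$ is the Deligne--Mumford stack over $\Z_{(p)}$ of K3 surfaces with a big and nef section of the Picard functor, \emph{not necessarily primitive}. It is of finite type in each degree. See \cite[\S2]{Maulik} and \cite[App.~A]{KM}; primitivity plays no role in these assertions.
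\item An isogeny is \emph{integral} if $f^*H^2(X')=H^2(X)$. Isogenies between quasi-polarized surfaces are assumed to preserve the quasi-polarizations.
\end{itemize}

\section{Lattice Theoretic Preparations}

\paragraph{Neighbors}
Let $\ell$ be a prime, $R$ an $\ell$-adically complete local ring without $\ell$-torsion, and $H$ a unimodular $R$-lattice. Call $\bar v\in H/\ell H$ \emph{isotropic} if it is part of a basis and $Q(\bar v)=0$. Choose a lift $v$ with $Q(v)\in\ell^2R$, and define Kneser's neighbor
\[ H[\bar v]=H_v+R\,v/\ell,\qquad H_v=\{x\in H:x\cdot v\in\ell R\}. \]
It depends only on the line spanned by $\bar v$. By Hensel's lemma we may take $v$ to be part of a hyperbolic pair $(v,w)$, and $H[\bar v]$ is then obtained by replacing this pair by $(v/\ell,\ell w)$. Hence it is unimodular, and its formation commutes with base change.

Suppose that $R$ is $\Z_\ell$ or $W$ and that $c\in H$ is primitive. Then $\ell c\in H[\bar v]$, $c/\ell^2\notin H[\bar v]$, and
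\begin{equation}\label{div}
c\in H[\bar v]\iff \bar c\cdot\bar v=0,\qquad
c/\ell\in H[\bar v]\iff \bar c\in R\bar v\text{ and }Q(c)\in\ell^2R.
\end{equation}

\begin{lemma}\label{kneser}
Any two unimodular $\Z_\ell$-lattices $T,T'$ in a quadratic space are joined by a chain of neighbors.
\end{lemma}
\begin{proof}
If $T\ne T'$, choose $t\in T'\setminus T$ with $v=\ell t\in T$. Then $T[\bar v]$ contains $(T\cap T')+\Z_\ell t$. Now use induction on $[T':T\cap T']$.
\end{proof}

\paragraph{K3 Crystals}
Let $E$ be the second rational crystalline cohomology of a K3 surface over $k$. A unimodular lattice $H\subset E$ is a K3 crystal exactly when $\Phi H$ is a neighbor of $H$. We consider two kinds of steps:
\begin{itemize}
\item a \emph{Frobenius step} replaces $H$ by $\Phi^{\pm1}H$;
\item a \emph{flat step} replaces $H$ by $H[\bar v]$, where $v\in H$ has isotropic reduction and $\Phi v-v\in pH$.
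\end{itemize}

\begin{lemma}\label{chain}
One can pass from any unimodular K3 crystal in $E$ to any other by Frobenius steps and flat steps, through unimodular K3 crystals.
\end{lemma}
\begin{proof}
Call a flat step \emph{rational} if $\Phi v=v$ and $Q(v)\in p^2\Z_p$. We first show that in this case $H'=H[\bar v]$ is a K3 crystal, and that the reverse step is a Frobenius step or a flat step.

If $v\cdot(H\cap\Phi^{-1}H)\subset pW$, then $v/p\in H+\Phi^{-1}H$ by duality. So $H'=\Phi^{-1}H$ and the claim is clear. Otherwise choose $w\in H\cap\Phi^{-1}H$ with $w\cdot v=1$. Then $H=H'[\overline{pw}]$. The element $\Phi w-w\in H$ is orthogonal to $v$, so it lies in $H'$. Thus the reverse step is flat. The submodule $H_v\cap\Phi^{-1}H$ has colength at most one in $H_v$, and $\Phi$ maps it into $H_v$. As $\Phi$ fixes $v/p$, it follows that $\Phi H'$ is $H'$ or a neighbor of $H'$. In the first case $\Phi$ would also preserve $H'[\overline{pw}]=H$, which is false. This proves the claim.

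Fix a maximal even $\Z_p$-lattice $T\subset E^{\Phi=1}$. If $T\not\subset H$, choose $t\in T\setminus H$ with $pt\in H$. The rational step along $pt$ strictly enlarges $T\cap H$. So we can move any unimodular K3 crystal to one with $H^{\Phi=1}=T$, and back. It remains to show that crystals with this property form a single orbit of $\Phi$.

Suppose that $E$ has finite height $h$. The Newton--Hodge decomposition \cite[Thm~1.6.1]{Katz} gives
\[ H=H_{<1}\oplus T_W\oplus H_{>1}, \]
where $H_{>1}$ is dual to $H_{<1}$. The operator $\Phi^{-1}$ preserves $H_{<1}$, is topologically nilpotent on it, and has cokernel of length one. By Nakayama's lemma, an element of $\Phi^{-n}H_{<1}\setminus\Phi^{-n-1}H_{<1}$ generates $\Phi^{-n}H_{<1}$ over $W[\Phi^{-1}]$. Hence the only $\Phi^{-1}$-stable lattices in $E_{<1}$ are the $\Phi^nH_{<1}$, as required.

Suppose that $E$ is supersingular, so that $E=T\otimes K_0$. Since $E$ contains a unimodular $W$-lattice of rank $22$, it is split, and $T_\Q$ has unramified discriminant. Let $N$ be the norm form of the unramified quadratic extension of $\Z_p$. The anisotropic kernel of $T_\Q$ is then spanned by $0$, $N$, $pN$ or $N\perp pN$. Being maximal, $T$ is the orthogonal sum of this lattice and hyperbolic planes \cite[\S\S82, 91]{OM}. It is not unimodular, since $H\neq\Phi H$. So $T^\vee/T$, with the form $pQ$, is $\F_{p^2}$ with its norm form. Now $H/T_W$ is one of the two isotropic lines in $\F_{p^2}\otimes k$, and $\Phi$ exchanges these lines.
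\end{proof}

\section{Specialization and Liftings}

\subsection{Specialization}

\begin{lemma}\label{spread}
Let $X$ and $\Lambda$ be as in Thm~\ref{main}. Let $T$ be a connected regular noetherian $S$-scheme and $Y$ a K3 surface over $T$. Let $f_\eta:X_\eta\isog Y_\eta$ be an isogeny at the generic point of $T$ with $f_\eta^*H^2(Y_\eta)=\Lambda_\eta$. Then $f_\eta$ extends to a class $f$ over $T$ such that each $f_t$ is an isogeny with $f_t^*H^2(Y_t)=\Lambda_t$. If $T$ has local $p$-bases, $f$ is an isogeny with $f^*H^2(Y)=\Lambda_T$.
\end{lemma}
\begin{proof}
Coherent sheaves extend from the generic fiber to the regular space $X_T\times_TY$, where they are perfect. This gives $f$. The \'etale assertions can be checked at one point.

For a perfect domain $B$ with fraction field $L$ we have $W(B)[1/p]\cap W(L)=W(B)$. Apply this to the matrices of $f$ and of its transpose. It shows that they give inverse isometries between $H^2_\cris(Y)$ and $\Lambda_p$ over the perfection of $T$. The crystalline assertions follow.
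\end{proof}

The same equality of rings shows that specialization maps $\NS(\Lambda_t)$ into $\NS(\Lambda_{t'})$, as was implicit in the definition of a positive system. The next lemma is the main lemma of Burns and Rapoport \cite{BR} in our setting.

\begin{lemma}\label{BR}
Let $Y,Y'$ be K3 surfaces over a strictly henselian noetherian local domain $B$, and let $g$ be an isomorphism of their generic fibers. Suppose that the induced map on the $\ell$-adic cohomology of the closed fibers takes an ample class to an ample class. Then $g$ extends uniquely over $B$.
\end{lemma}
\begin{proof}
Suppose first that $B$ is a DVR with algebraically closed residue field. Both $g$ and $g^{-1}$ are defined in codimension one. Comparing generators of the relative $2$-forms in both directions shows that they are \'etale wherever they are defined. So $g$ induces a birational map of closed fibers, which must be an isomorphism $g_0$.

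The closed fiber of the closure of the graph is thus a cycle $\Gamma_{g_0}+\sum C_i\times C_i'$, where $C_i,C_i'$ are curves. If $h'$ and its image $h$ are ample, then $h=g_0^*h'+\sum(C_i'\cdot h')C_i$, and so
\[ 0=h^2-h'^2=\sum(C_i'\cdot h')\,\bigl(C_i\cdot(h+g_0^*h')\bigr). \]
Hence there are no $C_i$. The closure of the graph is finite and birational over $Y$ and $Y'$, so it maps isomorphically to both.

In general, choose a dominant local map from $B$ to a complete DVR of this kind. The space $\mathrm{Isom}_B(Y,Y')$ is unramified over $B$. Its strict henselization at the point just constructed is therefore a closed subscheme of $\Spec B$. This subscheme contains the generic point, so it is all of $\Spec B$.
\end{proof}

\subsection{Constructing Liftings}

Let $(X,\xi)$ be a quasi-polarized K3 surface over $k$, and let $\xi_0\in\NS(X)$ be the primitive positive multiple of $\xi$. A \emph{lift} of $(X,\xi)$ is a quasi-polarized K3 surface $\sX$ over the integers $\sO_K$ of a finite extension of $K_0$, with closed fiber $(X,\xi)$. It is \emph{strict} if $\xi_0$ extends to a line bundle on $\sX$. We enlarge $K$ freely. We use three known results, all valid for every $p$.

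\begin{enumerate}[label=(L\arabic*)]
\item Let $\alpha\in H^2_{\mathrm{fl}}(X,\mu_n)$, and let $N\subset\NS(X)$ be a saturated sublattice of rank at most $3$ which contains an ample class. Then $X$, $\alpha$ and $N$ lift simultaneously to some $\sO_K$. This is a special case of \cite[Thm~7.10]{Bragg}.

\item Let $C$ be the completion of $\bar K$, and put $T=H^2_\et(\sX_{\bar K},\Z_p(1))$. The free $A_{\inf}$-module $M=H^2_{A_{\inf}}(\sX_{\sO_C})\{1\}$ is obtained from the crystalline Galois lattice $T$ by a tensor functor, and
\[ M\otimes W(C^\flat)=T\otimes W(C^\flat),\qquad M\otimes W=H^2_\cris(X/W)\subset D_\cris(T_\Q). \]
See \cite[Prop.~4.34, Thms~14.5, 14.6]{BMS}, and \cite[\S11]{IIK} for algebraic spaces. The comparison is compatible with cycle classes. Note that $M=M[1/p]\cap(T\otimes W(C^\flat))$. In particular $M$ and $H^2_\cris(X/W)$ are even.

\item Let a K3 surface over $K$ have a smooth model, and let $h$ be an ample class on it. After finitely many flops, the specialization of $h$ is big and nef \cite[\S4]{LM}.
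\end{enumerate}

Statement (L3) also holds for a big and nef class $\xi$. Indeed, we may apply it to $n\xi+h$, with $n$ so large that no wall on the closed fiber strictly separates this class from $\xi$.

Let $F_{X/k}:X\to X^{(p)}$ be the relative Frobenius. Its graph, divided by $p$, is an isogeny $(X,\xi)\isog(X^{(p)},\xi^{(p)})$, which we call a \emph{Frobenius isogeny}. It preserves the \'etale lattices and identifies $H^2_\cris(X^{(p)})$ with $\Phi H^2_\cris(X)$.

\begin{definition}
An isogeny of quasi-polarized K3 surfaces over $k$ is \emph{liftable} if it is the specialization of an isogeny between the generic fibers of strict lifts. It is \emph{admissible} if it is a composition of liftable isogenies, Frobenius isogenies and their inverses.
\end{definition}

Admissibility is preserved by extensions and by automorphisms of $k$. By (L1), the reflection in a root $\delta\in\NS(X)$ orthogonal to $\xi$ is an integral liftable isogeny.

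\begin{proposition}\label{closed}
Thm~\ref{main} holds for $S=\Spec k$, and $f$ can be chosen to be admissible.
\end{proposition}
\begin{proof}
The Weyl group acts transitively on sets of positive roots, so we only have to realize $\Lambda$. By Lem.~\ref{kneser} and Lem.~\ref{chain}, it suffices to realize a single step. Frobenius steps are realized by Frobenius isogenies. We are left with a neighbor at $\ell\ne p$ or a flat step at $\ell=p$, along some $\bar v$.

\smallskip\noindent\textit{Step 1: A gerbe.}
The vector $\bar v$ comes from a nonzero class $\alpha\in H^2_{\mathrm{fl}}(X,\mu_\ell)$. This is clear for $\ell\ne p$. For $\ell=p$, the complex $R\Gamma_{\mathrm{fl}}(X,\mu_p)$ is the fiber of
\[ \Phi-1:\ \mathcal N^{\ge1}R\Gamma_\cris(X)/p\longrightarrow R\Gamma_\cris(X)/p \]
by \cite[Prop.~7.17]{BMS2} or \cite[Thm~7.5.6]{BhL}. Here $\mathcal N^{\ge1}$ is the first Nygaard step. Its $H^2$ is $H\cap\Phi^{-1}H$, where $H=H^2_\cris(X/W)$. So the condition $\Phi v-v\in pH$ gives $\alpha$.

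Choose an ample class $h$ on $X$ which is orthogonal to no nonzero $D\in\NS(X)$ with $D^2\ge-2\ell^4$. This is possible because these walls are locally finite. By (L1), choose a lift $\sX$ carrying $\xi_0$, $h$ and a lift $\tilde\alpha$ of $\alpha$. If $\ell=p$ and $c_1(\xi_0)$ spans the line $k\bar v$, we take $v=c_1(\xi_0)$ and $\tilde\alpha=c_1(\xi_0)$.

The class $\tilde\alpha_{\bar K}\in H^2(\sX_{\bar K},\mu_\ell)$ is isotropic. For $\ell\ne p$ this follows by base change. For $\ell=p$, the syntomic description of $\mu_p$ gives an element $a\in M/pM$. Its image over $C^\flat$ is $\tilde\alpha_{\bar K}$ \cite[Thm~8.5.1]{BhL}, and its image over $k$ is $\bar v$. Thus $a$ is part of a basis, and $\tilde\alpha_{\bar K}\ne0$. Moreover $Q(a)=Q(\tilde\alpha_{\bar K})$ lies in $\F_p$ and reduces to $Q(\bar v)=0$, so it vanishes.

\smallskip\noindent\textit{Step 2: A moduli space.}
On the $\mu_\ell$-gerbe of $\tilde\alpha$, consider the twisted sheaves $\mathcal E$ of rank $\ell$ which are slope semistable for $h$ and satisfy $\det\mathcal E\cong\sO$ and $\chi(\mathcal E,\mathcal E)=0$. Their rational Mukai vector is $(\ell,0,0)$.

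On the closed fiber they are all stable. Otherwise, let the Jordan--H\"older factors have Mukai vectors $(r_i,D_i/\ell,s_i)$, with $0<r_i<\ell$, $D_i\in\NS(X)$ and $D_i\cdot h=0$. The class of $D_i$ in $H^2(X,\mu_\ell)$ is $\pm r_i\alpha$, so $D_i\ne0$ and $D_i^2<0$. Each factor is simple, which gives $D_i^2/\ell^2-2r_is_i\ge-2$. Since $\sum s_i=0$, we get $\sum(-D_i^2)/r_i\le2\ell^3$. This contradicts the choice of $h$.

These sheaves therefore have a proper relative moduli space $\sX'$ over $\sO_K$. See \cite[\S2.3]{Lieblich}, with boundedness from \cite{Langer}, and \cite{BrL,BY} for gerbes of order $p$. The trace $\mathrm{Ext}^2(\mathcal E,\mathcal E)\to H^2(\sO)$ is an isomorphism by Serre duality. It sends an obstruction to deforming $\mathcal E$ to the obstruction for $\det\mathcal E$, which is zero. So $\sX'$ is smooth over $\sO_K$.

To describe the generic fiber we may work over $\mathbb C$. Let $\Gamma$ be the second Betti cohomology of the generic fiber of $\sX$. Lift $\tilde\alpha$ to $b\in\Gamma$ with $Q(b)\in\ell^2\Z$. Up to the sign of $b$, the twisted Mukai vector of our sheaves is the primitive isotropic vector $w=(\ell,b,Q(b)/\ell)$. By \cite[Thms~3.16, 3.19]{Yoshioka}, the moduli space is a K3 surface whose second cohomology is Hodge isometric to $w^\perp/\Z w$. The rational Hodge isometry $x\mapsto(0,x,x\cdot b/\ell)$ identifies this lattice with
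\[ \{y\in\Gamma:y\cdot b\in\ell\Z\}+\Z b/\ell. \]
This isometry is algebraic \cite{Buskin,Huy}. We obtain an isogeny $f_K:\sX_K\isog\sX'_K$ which realizes the neighbor along $\tilde\alpha_{\bar K}$.

The closed fiber $X'$ of $\sX'$ is a K3 surface by specialization. Compose $f_K$ with a sign and with reflections so that the class $\xi'$ corresponding to $\xi$ is big and nef. By (L3), we may change the model so that $\xi'$ is also big and nef on $X'$. Let $f$ be the specialization of $f_K$.

\smallskip\noindent\textit{Step 3: The crystalline lattice.}
The \'etale lattice of $X'$ is the desired one by base change. If $\ell\ne p$, the crystalline lattice is unchanged by (L2). If $\ell=p$, let $M'\subset M[1/p]$ be the module attached to $\sX'$. The free modules $M'$ and $M[a]$ agree after inverting $p$ and after extending scalars to $W(C^\flat)$. Hence they are equal, and $f^*H^2_\cris(X')=H[\bar v]$.

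It remains to check that $\sX'$ is strict. Specialization preserves divisibility by primes other than $p$, so only the case $\ell=p$ needs an argument. We apply (\ref{div}) to $c=c_1(\xi_0)$ in $T$ and in $H$. The product $\bar c\cdot a$ lies in $\F_p$, so it vanishes in one realization exactly when it vanishes in the other. The number $Q(c)$ is the same in both. If $\bar c\in k\bar v$, then $a=\bar c$ by our choice. Otherwise $a$ and $\bar c$ are part of a basis of $M/pM$, so they are independent in both realizations. Thus $\xi'$ has the same divisibility on the two fibers of $\sX'$.
\end{proof}

\section{The Kuga--Satake Period Map}

\subsection{The Shimura Variety}

In this section the rational number $\xi^2$ is fixed. Let $V$ be the orthogonal complement of a vector of this square in the rational K3 lattice. As in \cite{MP,IIK}, we enlarge $V$ in order to have a self-dual lattice at $p$. Fix $u\in\Z_p^\times$ with $u^2=1-p^3$, and set
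\[ \tilde V=V\perp\Q e,\qquad e^2=(1-p^3)\xi^2. \]
This space has signature $(2,20)$. For a complex quasi-polarized K3 surface $(Y,\xi)$, form the rational Hodge structure $\tilde H(Y)=\xi^\perp\perp\Q e$, in which $e$ is a Hodge class. The rule $e=u\xi$ identifies $\tilde H(Y)\otimes\Q_p$ with $H^2(Y,\Q_p)$. In particular, $\tilde V$ contains a unimodular $\Z_{(p)}$-lattice $L$, which we fix.

Let $\shS$ be the integral canonical model over $\Z_{(p)}$ of the Shimura variety of $\SO(L)$, with infinite level away from $p$ \cite{Kisin1,KM}. It carries an action of $\SO(\tilde V)(\A_f^p)$. Finiteness and dimension statements always refer to a sufficiently small finite level. In this sense $\shS$ is separated and smooth of relative dimension $20$. Its complex points classify triples consisting of
\begin{itemize}
\item a rational Hodge structure of K3 type which is isometric to $\tilde V$;
\item a unimodular $\Z_p$-lattice in it;
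\item an isometry from $\tilde V\otimes\A_f^p$ to its extension to $\A_f^p$, with rational determinant.
\end{itemize}

The model for $\CSpin(L)$ is a pro-\'etale cover of $\shS$. It is the normalization of the closure of its generic fiber in a Siegel moduli space, and it carries the Kuga--Satake abelian scheme $A$. The realizations $\bL_?\subset\mathrm{End}(H^1_?(A))$ of $L$ descend to $\shS$. At an $\sO_K$-point, $\bL_\cris$ is obtained from $\bL_p$ by the functor of (L2); see \cite[\S4]{IIK}. Up to a Tate twist, it is a unimodular K3 crystal. A \emph{special endomorphism} will mean a rational endomorphism of $A$ whose $\ell$-adic realization lies in $\bL_\ell\otimes\Q$.

We say that $x,x'\in\shS(k)$ are \emph{isogenous} if, after lifting them to the spinor cover, there is a quasi-isogeny $A_x\to A_{x'}$ which respects the polarizations up to $\Q^\times$, the level structures up to $(\A_f^p)^\times$, and the crystalline tensors defining $\CSpin(L)$. These are the CSpin-isogenies of \cite{Yang} which preserve level structures. Such a quasi-isogeny is unique up to a scalar, because it is determined by its $\ell$-adic realization. It therefore gives a canonical identification $\bL_{\cris,x'}[1/p]=\bL_{\cris,x}[1/p]$.

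\begin{lemma}\label{same}
If $x,x'$ are isogenous and $\bL_{\cris,x'}=\bL_{\cris,x}$, then $x=x'$.
\end{lemma}
\begin{proof}
On crystalline cohomology the quasi-isogeny is an element of $\CSpin(L)(K_0)$ with image in $\SO(L)(W)$. So it lies in $p^\Z\,\CSpin(L)(W)$. Rescale it, and change the lift of $x'$ by a central element. The two lifts then have the same image in the Siegel space and the same crystalline tensors. The tensors determine the branch of the closure through this image, so the lifts are equal. Over $\bar\F_p$ this last step is \cite[Cor.~1.3.11]{Kisin2}; for $p=2$ it follows from the description of the branches by adapted lifts in \cite{KM}. The case of a general $k$ follows by spreading out.
\end{proof}

\subsection{The Period Morphism}

A \emph{marking} of $(Y,\xi)$ is an isometry $\epsilon$ from $V\otimes\A_f^p$ onto $\xi^\perp\subset H^2_\et(Y,\A_f^p(1))$. It transports $H^2_\et(Y,\hat\Z^p(1))$ to a lattice in $(V\perp\Q\xi)\otimes\A_f^p$, which we call its \emph{type}. In characteristic zero, $\epsilon$ is \emph{oriented} if its determinant is rational with respect to Betti cohomology. The period of $(Y,\xi,\epsilon)$ is then
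\[ \rho(Y,\xi,\epsilon)=\bigl(\tilde H(Y),\,H^2(Y,\Z_p),\,\epsilon\bigr), \]
where $\epsilon$ is extended by $e\mapsto e$. This construction is algebraic in families and is defined over $\Q$, compatibly with \'etale and de Rham realizations \cite[Cor.~5.4, Prop.~5.6]{MP}.

Fix a type and an integer $n$. Consider the moduli space over $\Q$ of triples $(Y,\xi,\epsilon)$ such that $\epsilon$ is oriented and of this type, and $p^n\xi$ is primitive in $H^2(Y,\Z_p)$. It maps to $\Mod$ by taking the primitive multiple of $\xi$. Let $\Mod_n$ be the normalization of $\Mod$ in this space. By normality, the marking extends over $\Mod_n$.

\begin{lemma}\label{extend}
The period map extends to a morphism $\rho:\Mod_n\to\shS$.
\end{lemma}
\begin{proof}
The closure of the graph is proper over $\Mod_n$. Indeed, along a DVR mapping to $\Mod_n$, inertia acts trivially on $\bL_\ell$. So the Kuga--Satake variety has potentially good reduction, and the spinor cover is finite over the Siegel space.

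Consider the fiber of this closure over a closed point with underlying surface $X$. Each closed point $x$ of the fiber is the reduction of the period of a lift of $X$. By (L2), $\bL_{\cris,x}\cong(H^2_\cris(X),\Phi)$. This determines the Dieudonn\'e module of $A_x$ up to isomorphism: an isometry lifts to the Clifford group over $W$, and the remaining ambiguity in Frobenius is a unit, which has the form $\sigma(c)/c$.

Thus the principally polarized varieties $(A_x\times A_x^\vee)^4$ lie in one Ekedahl--Oort stratum. Such a stratum is quasi-affine \cite[Thm~1.2]{Oort}. The fiber is proper, so it is finite. Zariski's main theorem finishes the proof.
\end{proof}

Now let $(X,\xi)$ be defined over $k$, and let $D(X,\xi)$ be the spectrum of the deformation ring of $(X,\xi_0)$. It is a flat hypersurface of relative dimension $19$ over $W$ \cite{Deligne}. It is smooth unless $c_1(\xi_0)\in\Fil^2H^2_\dR(X)$. In that case $X$ is superspecial and the singularity is isolated \cite[2.2, 2.7]{Ogus}. Hence $D(X,\xi)$ is always normal.

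We call a marking of $X$ oriented if it is oriented on one strict lift, and hence on all. A \emph{marked surface} is a triple $m=(X,\xi,\epsilon)$ with $\epsilon$ oriented. If $p^n\xi$ is primitive at $p$ on $X$, normality shows that $m$ defines a unique point of $\Mod_n$. We denote its image by $\rho(m)$. We need two results from \cite{MP}, which are proved for $p=2$ in \cite[App.~A]{KM}, with a correction in \cite[\S6]{IIK}.

\begin{enumerate}[label=(K\arabic*)]
\item If $D(X,\xi)$ is smooth, $\rho$ is unramified at $m$. So it identifies $D(X,\xi)$ with a divisor in the completed local scheme of $\shS_W$ at $\rho(m)$.
\item The Tate conjecture for divisors holds for K3 surfaces over finitely generated fields.
\end{enumerate}

By (L2), a strict lift gives an isometry
\begin{equation}\label{cris}
\bL_{\cris,\rho(m)}\cong(H^2_\cris(X/W),\Phi).
\end{equation}
It does not depend on the strict lift. To see this, note that over $K$ it is the value at the lift of a horizontal isomorphism of de Rham bundles \cite[Prop.~5.6]{MP}. On the rigid generic fiber of $D(X,\xi)$, both bundles are horizontally trivialized by the crystalline cohomology of the closed point \cite[\S2]{BO}. This rigid space is connected, since $D(X,\xi)$ is normal \cite[Lem.~7.3.5]{deJong}. So the isomorphism is constant in these trivializations.

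\begin{proposition}\label{compat}
Let $m=(X,\xi,\epsilon)$ be a marked surface and $f:X\isog X'$ an admissible isogeny. Transporting $\epsilon$ along $f$ gives a marked surface $m'$. The points $\rho(m)$ and $\rho(m')$ are isogenous, and (\ref{cris}) takes the canonical identification of their isocrystals to $f^*$. In particular, an admissible isogeny is determined by its \'etale realization.
\end{proposition}
\begin{proof}
If $f$ is liftable, the periods of the two lifts differ only in their $\Z_p$-lattices. This gives a quasi-isogeny of Kuga--Satake varieties in characteristic zero which respects all structures. Specialize it and apply $D_\cris$.

If $f$ is a Frobenius isogeny, then $m'=m^{(p)}$, because absolute Frobenius acts on $H^2_\et(X,\A_f^p(1))$ as multiplication by $p$. Hence $\rho(m')=\rho(m)^{(p)}$, and (\ref{cris}) for $m'$ is the $\sigma$-twist of (\ref{cris}) for $m$. The relative Frobenius of $A$ is then the required quasi-isogeny, and it induces $\Phi$ on $\bL_\cris$.
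\end{proof}

\subsection{Imprimitive Specializations}

Consider the Shimura subvariety of $\shS_\Q$ on which the level structure takes $e$ to a rational Hodge class, and $p^ne$ is primitive in $\bL_p$. It belongs to the group $\SO(V)$. Let $\Zs_n$ be the normalization of $\shS$ in it. Then $\Zs_n$ is finite over $\shS$ and flat of relative dimension $19$, and $e$ is a special endomorphism on all of $\Zs_n$. The map $\rho$ factors through a map $\Mod_n\to\Zs_n$, which is \'etale in characteristic zero.

\begin{proposition}\label{branch}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\mu\in\Mod_n(k)$ have underlying triple $m=(X,\xi,\epsilon)$. Then $\epsilon$ is oriented and $\rho(\mu)=\rho(m)$, whether or not $p^n\xi$ is primitive at $p$ on $X$.
\item Let $m$ be a marked surface of the fixed type, and let $z\in\Zs_n(k)$ lie over $\rho(m)$. Then $z$ is the image of some $\mu\in\Mod_n(k)$ with underlying triple $m$.
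\item The map $\Mod_n\to\Zs_n$ is quasi-finite.
\end{enumerate}
\end{proposition}
\begin{proof}
Stratify the special fiber by the $p$-divisibility of $\xi$. There are finitely many strata. Part (c) follows from (a), from (K1), and from the finiteness of the singular set. On each stratum, (a) asserts a locally constant condition and the pointwise equality of two morphisms, while (b) asserts the surjectivity of a morphism of finite type. So we may assume that $k=\bar\F_p$. By (K2) the Picard number of $X$ is even, hence at least two.

\smallskip\noindent\textit{Step 1: A second polarization.}
There is an ample class $h\in\NS(X)_\Q$ with $h\neq\xi$ and $h^2=\xi^2$ such that $D(X,h)$ is smooth. This follows from weak approximation on the quadric $h^2=\xi^2$, which has a rational point. Smoothness is automatic unless $X$ is superspecial. In that case $\NS(X)\otimes\Z_p$ contains a hyperbolic plane, and we take $h$ to be $p$-adically close to a vector in its span. The primitive multiple $h_0$ then pairs to a unit with some divisor. As divisor classes lie in $\Fil^1=(\Fil^2)^\perp$, we get $c_1(h_0)\notin\Fil^2$.

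The geometric generic point of $D(X,h)_k$ has Picard number one. Otherwise, by (L1), its image in moduli would lie in the closure of a Noether--Lefschetz divisor of the generic fiber. The special fiber of such a closure has dimension $18$, which is too small.

\smallskip\noindent\textit{Step 2: A Hecke operator.}
Put $N=\Q\xi+\Q h$, and let $v$ span $N\cap\xi^\perp$. Let $g\in\SO(N)$ be the rotation with $g\xi=h$. Put $P=\Q v\perp\Q e$, so that $P\otimes\Q_p=N\otimes\Q_p$. We extend isometries of $N$ and $P$ by the identity on their orthogonal complements. Consider the lattices
\[ N_0=(N\cap\NS(X))\otimes\Z_p,\qquad N_1=\Z_p\,p^n\xi+\Z_p\,h_0. \]
By weak approximation, choose $\gamma\in\SO(P)(\Q)$, with $\gamma\ne\pm1$, so close to $g$ at $p$ that $\beta=\gamma g^{-1}$ satisfies
\[ (\beta-1)(N_i+N_i^\vee)\subset pN_i\qquad(i=0,1). \]
A self-dual lattice which contains $N_i$ projects into $N_i^\vee$, so it is preserved by $\beta$. Put $c=\epsilon^{-1}\gamma\epsilon\in\SO(\tilde V)(\A_f^p)$.

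Let $Y$ be the generic fiber of a lift of $X$ to which $N$ extends rationally. Then $\epsilon$ is oriented for $(Y,\xi)$ if and only if $g\epsilon$ is oriented for $(Y,h)$. In that case, applying first $g^{-1}\perp\mathrm{id}_e$ and then the Hodge isometry $\gamma$ gives
\begin{equation}\label{hecke}
\rho(Y,h,g\epsilon)\cdot c^{-1}=\bigl(\tilde H(Y),\,\beta H^2(Y,\Z_p),\,\epsilon\bigr).
\end{equation}
The right side equals $\rho(Y,\xi,\epsilon)$ as soon as $H^2(Y,\Z_p)$ contains $N_0$ or $N_1$.

Put $m'=(X,h,g\epsilon)$. By (L1) there is a lift carrying $N\cap\NS(X)$, and it is strict for both $\xi$ and $h$. So $m$ is a marked surface if and only if $m'$ is, and then
\begin{equation}\label{hecke2}
\rho(m)=\rho(m')\cdot c^{-1}.
\end{equation}

\smallskip\noindent\textit{Step 3: Proof of (a).}
In the completed local scheme of $\Mod_n$ at $\mu$, which has dimension $20$, the locus where $h_0$ deforms is cut out by one equation. Its components have dimension at least $19$, and they are finite over $D(X,h)$. A component of characteristic $p$ would dominate $D(X,h)_k$ and carry both $\xi$ and $h$. This is excluded by Step~1.

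Hence there is a lift through $\mu$ which is strict for $h$. Its $p$-adic cohomology contains $N_1$. So $m'$ is a marked surface, and (\ref{hecke}) gives $\rho(\mu)=\rho(m')\cdot c^{-1}$. Now apply (\ref{hecke2}).

\smallskip\noindent\textit{Step 4: Proof of (b).}
By (K1) and (\ref{hecke2}), the map $\rho(-)\cdot c^{-1}$ identifies $D(X,h)$ with a divisor through $\rho(m)$. Pull this divisor back to the completed local scheme of $\Zs_n$ at $z$. Again the components have dimension at least $19$ and are finite over $D(X,h)$.

On such a component there are two special endomorphisms. One comes from the period map of $m'$, and the other comes from $\Zs_n$. In the space $h^\perp\perp\langle e\rangle$ attached to $m'$, their realizations are $e$ and $(g\perp\mathrm{id}_e)\gamma^{-1}e$. Since $\gamma\neq\pm1$, their $\Q$-span contains $gv$. By (K2) and Step~1, no component can then dominate $D(X,h)_k$.

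We thus find an $\sO_K$-point $\tilde z$ through $z$ of the form $\rho(Y,h,g\epsilon)\cdot c^{-1}$, where $Y$ is the generic fiber of a strict lift of $(X,h)$. The class $gv$ is a rational Hodge class on $Y$, so $N$ extends rationally and (\ref{hecke}) applies. By the definition of $\Zs_n$, the vector $p^n\xi$ is primitive in $\beta H^2(Y,\Z_p)$. This lattice also contains $\beta h_0$, so it contains $N_1$. It is therefore fixed by $\beta$ and equals $H^2(Y,\Z_p)$. Hence $(Y,\xi,\epsilon)$ defines an $\sO_K$-point of $\Mod_n$ over $\tilde z$. Its reduction is the required $\mu$.
\end{proof}

\begin{corollary}\label{DVR}
Let $R$ be a complete DVR with residue field $k$, of equal or mixed characteristic.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let a quasi-polarized K3 surface over $R$ have a marking which is oriented on the generic fiber. Then it is oriented on the closed fiber, and the two periods come from one point of $\shS(R)$.
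\item Let $x\in\shS(R)$. Suppose that its geometric generic point is the period of a marked surface, and that its closed point is $\rho(m)$. After a finite extension of $R$, the marked surface $m$ deforms to a family over $R$ with period $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The generic fiber defines a point of some $\Mod_n$. It extends to $R$ because $\Mod_n$ is finite over $\Mod$. Apply Prop.~\ref{branch}(a).

(b) After a finite extension, $x$ lifts to $\Zs_n(R)$ for some $n$. Let $z$ be the closed point of this lift, and choose $\mu$ by Prop.~\ref{branch}(b), using the type of $m$. The map of strict henselizations $\sO_z\to\sO_\mu$ is finite by Prop.~\ref{branch}(c). It is a generically \'etale map of normal domains, so it is surjective on spectra. Our $R$-point therefore lifts after another finite extension.
\end{proof}

\subsection{Uniqueness and Good Reduction}

\begin{proposition}\label{unique}\leavevmode
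\begin{enumerate}[label=\upshape(\alph*)]
\item Two marked surfaces over $k$ with the same type and the same period are related by an integral admissible isogeny which respects the markings.
\item An integral admissible isogeny which preserves the effective roots orthogonal to $\xi$ is induced by a unique isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a strict lift of the first surface. By Cor.~\ref{DVR}(b), the second has a lift with the same period. This gives an integral Hodge isometry of the generic fibers which respects $\xi$ and the markings. It is algebraic \cite{Buskin}, and its specialization is integral by (L2). In particular the second lift is strict as well.

(b) Mark the two surfaces compatibly. By Prop.~\ref{compat} and Lem.~\ref{same}, they have the same period. The isogeny constructed in (a) has the same \'etale realization as the given one, so the two are equal.

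The ample cone is determined by $\xi$ and the effective roots orthogonal to it. A root on the generic fiber is effective if and only if its specialization is. So the Hodge isometry in (a) preserves the ample cones, and by the complex Torelli theorem it comes from an isomorphism. This isomorphism extends to the closed fibers by Lem.~\ref{BR}. It is unique because automorphisms act faithfully on $\ell$-adic cohomology in every characteristic \cite[Thm~1.4]{Keum}.
\end{proof}

\begin{proposition}\label{good}
Let $(X,\xi)$ and $\Lambda$ be as in Thm~\ref{main}. Let $R$ be a complete DVR over $S$ with residue field $k$, and choose positive roots $\Delta_0^+$ at its closed point. After a finite extension of $R$, there exist a quasi-polarized K3 surface $Y$ over $R$ and an isogeny $f$ of generic fibers with the following properties: $f$ is geometrically admissible, it realizes $\Lambda$, and its specialization identifies $\Delta_0^+$ with the effective roots.
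\end{proposition}
\begin{proof}
Mark $X_R$, and let $x\in\shS(R)$ be its period. By Prop.~\ref{closed}, we can realize $\Lambda$ on the geometric generic fiber by an admissible isogeny. The period $x'$ of the target is isogenous to the generic point of $x$. Good reduction of abelian varieties is an isogeny invariant. So, after a finite extension, both $x'$ and the quasi-isogeny extend over $R$. The closed points $x_0$ and $x_0'$ are then isogenous.

By Cor.~\ref{DVR}(a), $x_0$ is the period of the closed fiber $X_0$. Thus $\bL_{\cris,x_0'}$ is a unimodular K3 crystal in $H^2_\cris(X_0)[1/p]$. Apply Prop.~\ref{closed} to this crystal and to $\Lambda^p$. We obtain a marked surface $m$, and $\rho(m)=x_0'$ by Prop.~\ref{compat} and Lem.~\ref{same}.

By Cor.~\ref{DVR}(b), $m$ deforms to a family $Y$ with period $x'$. By Prop.~\ref{unique}(a), the generic fiber of $Y$ realizes $\Lambda$ through an admissible isogeny $f$ which respects the markings. By Lem.~\ref{spread}, $f$ identifies the roots of the closed fiber of $Y$ which are orthogonal to its quasi-polarization with $\Delta_0$. This identification can be read off from the markings.

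Finally, change the marking of $m$ by the element of the Weyl group which makes $\Delta_0^+$ correspond to the effective roots. This element is an integral admissible isogeny, so $\rho(m)$ does not change. Repeating the construction of $Y$ with the new marking proves the proposition.
\end{proof}

\section{Proofs of Theorems}

\subsection{Descent along Frobenius}

\begin{lemma}\label{frob}
Let $Y$ be a K3 surface over a field $K$ of characteristic $p$, with absolute Frobenius $F_K$. Suppose that $H^2_\cris(Y)\cong F_K^*E$ for an F-crystal $E$ over $K$. Then $Y\cong Y_1^{(p)}$ for a K3 surface $Y_1$ over $K$ with $H^2_\cris(Y_1)\cong E$.
\end{lemma}
\begin{proof}
Evaluate the crystals on a Cohen ring of $K$ with a Frobenius lift. For an F-crystal $E$, let $N(E)$ be the image in $F_K^*E/p$ of
\[ \{x\in F_K^*E:F(x)\in p^2E\}. \]
Since $F$ is horizontal, $N(E)$ is stable under the connection. Its formation commutes with Frobenius pullback, by flatness. Mazur's theorem, applied over the perfect closure, gives
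\[ F_K^*\Fil^2H^2_\dR(Y)=N(H^2_\cris(Y))=F_K^*N(E). \]
Hence $\Fil^2H^2_\dR(Y)=N(E)$ is horizontal.

The map $H^1(Y,T_Y)\to\mathrm{Hom}(H^0(\Omega_Y^2),H^1(\Omega^1_Y))$ is an isomorphism. So the Kodaira--Spencer class of every derivation of $K$ is zero. After choosing a polarization, the map $\Spec K\to\Mod_{\F_p}$ therefore has zero differential. On \'etale charts it factors uniquely through Frobenius, since the kernel of $d$ on a field is its subfield of $p$-th powers. These factorizations glue and give $Y_1$.

Frobenius pullback is an equivalence on F-isocrystals, because $F$ identifies it with the identity functor. So the isomorphism $F_K^*H^2_\cris(Y_1)\cong F_K^*E$ descends after inverting $p$. The descended map is an isomorphism of crystals by faithful flatness.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

A positive system is necessary, because effective classes specialize to effective classes. We prove existence. We may assume that $S$ is connected, with function field $K$.

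\medskip\noindent\textit{Step 1: The case $S=\Spec K$.}
Let a positive system be given. By Prop.~\ref{closed}, there is an admissible solution $(X',f)$ over $\bar K$. For $\tau\in\mathrm{Aut}(\bar K/K)$, the conjugate $({}^\tau X',{}^\tau f)$ is an admissible solution for the same data. By Prop.~\ref{unique}(b), the two are related by a unique isomorphism.

Uniqueness gives the cocycle condition. It also gives continuity, since $X'$ and $f$ are defined over a finite extension of $K$. As $X'$ is projective, it descends to the perfect closure of $K$. So does $f$, by averaging a cycle which represents it.

Choose $n$ such that $X'$ and $f$ are defined over $K^{1/p^n}$. Transport them along the isomorphism $K^{1/p^n}\to K$ given by $a\mapsto a^{p^n}$. We obtain a K3 surface $X''$ over $K$ and an isogeny $X^{(p^n)}\isog X''$ over $K$. This isogeny identifies $H^2_\cris(X'')$ with $(F_K^n)^*\Lambda_p$, as one checks over the perfect closure. Applying Lem.~\ref{frob} $n$ times shows that $X'$ descends to $K$. Rational cycle classes are unchanged by purely inseparable extensions, so $f$ and $\xi'$ descend too.

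\medskip\noindent\textit{Step 2: The strictly henselian case.}
Let $S$ be strictly henselian, of positive dimension, with closed point $s$. Choose any set of positive roots at $s$. It induces one at the generic point, which is Galois invariant because the $\ell$-adic cohomology is constant. Step~1 gives $X'_K$ and $f$. We show that $X'_K$ extends over $S$, with the chosen roots effective at $s$.

Choose a complete DVR $R$ with algebraically closed residue field and a dominant local map $\Spec R\to S$. By Prop.~\ref{good} and Prop.~\ref{unique}(b), after enlarging $R$ the surface $X'_K$ has a quasi-polarized model over $R$ with the desired effective roots. A suitable multiple of $\xi'$ gives compatible maps from $\Spec K$ and $\Spec R$ to $\Mod_{\F_p}$. Lift the second one to an affine \'etale chart $U\to\Mod_{\F_p}$.

The generic point of $\Spec R$ maps to a point of $\Spec K\times_{\Mod}U$. Its residue field $K'$ is finite and separable over $K$. Let $\Gamma$ be an integral scheme with function field $K'$ which is finite over the closure of the image of $\Spec K'$ in $S\times U$. Then $\Spec R$ maps to $\Gamma$. Moreover, $\Gamma$ carries a family $Y$ with generic fiber $X'_K\otimes K'$.

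We claim that the fiber $\Gamma_s$ is finite. Let $y\in\Gamma_s$. Blow up $y$, localize at a generic point of the exceptional divisor, and normalize. By the Krull--Akizuki theorem, this gives a DVR of $K'$ centered at $y$ whose residue field is finitely generated over $k(s)$. Let $\kappa$ be a compositum of this residue field with $k=\overline{k(s)}$.

By Lem.~\ref{spread}, the F-crystal $H^2_\cris(Y_\kappa)$ is the pullback of an F-crystal over $k$, namely the fiber of $\Lambda_p$. So it is an $n$-fold Frobenius pullback for every $n$. By Lem.~\ref{frob}, the same holds for $Y_\kappa$. The Picard functor is unramified and $U\to\Mod_{\F_p}$ is \'etale, so $\sO(U)\to\kappa$ has image in $\bigcap_n\kappa^{p^n}=k$. Thus $k(y)$ is algebraic over $k(s)$, which proves the claim.

Since $S$ is henselian, the local ring of $\Gamma$ at the center of $R$ is finite over $S$. Let $\tilde S$ be the normalization of $S$ in a Galois closure of $K'$, with Galois group $G$. It is strictly henselian, and $G$ acts trivially on its residue field. We obtain a map $\tilde S\to U$ and a family $Y_{\tilde S}$ with the desired effective roots.

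For $\tau\in G$, the generic fibers of $\tau^*Y_{\tilde S}$ and $Y_{\tilde S}$ are identified through $X'_K$. The $\ell$-adic cohomology of $X'_K$ has trivial monodromy, so this identification induces the identity on the cohomology of the closed fiber. By Lem.~\ref{BR} it extends over $\tilde S$, and by \cite[Thm~1.4]{Keum} it is the identity on the closed fiber. Since $U\to\Mod_{\F_p}$ is \'etale, $\tilde S\to U$ is invariant under $G$, compatibly with these identifications. It therefore factors through $\tilde S/G=S$. This gives the required extension of $X'_K$.

\medskip\noindent\textit{Step 3: The general case.}
Apply the first two steps to the strict henselization of $S$ at a point $s$. The resulting family and the isogeny of generic fibers descend to a connected \'etale neighborhood $S'$ of $s$. By Lem.~\ref{spread}, the isogeny extends over $S'$ and realizes $\Lambda$. This proves (b).

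Now let a positive system on $S$ be given, and use its value at $s$ in the construction above. The roots orthogonal to $\xi'$ are parametrized by a finite unramified $S'$-scheme. Indeed, they are bounded because $\xi'^\perp$ is negative definite, and they satisfy the valuative criterion of properness. A positive system and its negative are both stable under specialization, so each is a union of connected components of this scheme. After shrinking $S'$, the effective roots therefore agree with the given positive system at all points of $S'$.

Let $X'_K$ be the solution over $K$ given by Step~1. By Prop.~\ref{unique}(b), it is canonically identified with the generic fibers of all these local solutions. The identifications are defined over the function fields in question, because they are unique and the scheme of isomorphisms is unramified. On overlaps they match the ample cones of all fibers, so they extend by Lem.~\ref{BR}. The cocycle condition can be checked generically. The local solutions thus glue to a quasi-polarized K3 surface $(X',\xi')$ over $S$. One more application of Lem.~\ref{spread} gives $f$ and proves (a). \qed

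\subsection{Proof of Corollary~\ref{field}}

If $X'$ exists, the pullback of an ample class on $X'$ lies in $\Pic(X)_\Q$. It is orthogonal to no class of square $-2$ in $\NS(\Lambda_{\bar K})=f^*\NS(X'_{\bar K})$.

Conversely, suppose that the condition holds. The walls defined by these classes cut $\Pic(X)_{\mathbb R}$ in proper hyperplanes, which are locally finite in the positive cone. Choose an ample class $\xi\in\Pic(X)$ lying on none of them. Then $\Delta_{\bar K}$ is empty, and Thm~\ref{main}(a) applies. \qed

\section{Further Remarks on Isogenies}

The condition on positive systems cannot be dropped. In other words, the conjectures of \cite{Yang} do not extend verbatim to Galois invariant lattices.

\begin{proposition}\label{example}
Let $K$ be a field of odd characteristic which contains a non-square $a$. Assume that $K$ is infinite, or finite and sufficiently large. There exist a K3 surface $X$ over $K$ and an integral structure on $H^2(X)_\Q$ which is realized by no isogeny over $K$.
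\end{proposition}
\begin{proof}
Let $q(x,y)$ be a separable binary quadratic form. By Bertini's theorem, we can choose a form $r(x,y;s,t)$ of bidegree $(4,3)$ such that $s^4q^2+tr$ defines a smooth curve in $\mathbb P^1\times\mathbb P^1$. Let $X$ be the double cover
\[ w^2=a(s^4q^2+tr). \]
The projection to the $(s:t)$-line is a genus one fibration. Its fiber at $t=0$ is a union $C_1+C_2$ of two conjugate smooth rational curves with $C_1\cdot C_2=2$.

Put $v=C_1-C_2$, so that $Q(v)=-4$. Modulo $2$, the vector $v$ equals the fiber class, which is primitive and Galois invariant. Replace $H^2_\et(X_{\bar K},\Z_2(1))$ by its neighbor along $\bar v$, and keep all other lattices. This is an integral structure $\Lambda$ over $K$. The class $\delta=v/2$ lies in $\NS(\Lambda_{\bar K})$, has square $-2$, and is conjugate to $-\delta$. So it is orthogonal to $\Pic(X)$, and Cor.~\ref{field} applies.
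\end{proof}

\begin{remark}
Over an imperfect field $K$, it is essential that $\Lambda_p$ be a crystal over $K$, and not only over the perfect closure. For example, $\Phi^{-1}H^2_\cris(X)$ is always defined over the perfect closure. By Lem.~\ref{frob}, it can be realized over $K$ only if $X$ descends to $K^p$.
\end{remark}

\begin{remark}
The proof shows that $(X',f)$ is determined up to unique isomorphism by $\Lambda$ and the positive system, among the solutions which are admissible at the geometric generic points of $S$. We make no claim here about uniqueness among arbitrary isogenies.
\end{remark}

\end{document}
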